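\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the Optimal Upload Cost of One-Round\\ Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secure distributed matrix multiplication (SDMM) with two separate sources and $N$ servers that do not communicate with each other. Any $T$ servers must learn nothing about the inputs, and the user must learn only their product. The best known upload cost for this problem is $N/(N-2T)$, due to Mital, Ling and G\"und\"uz, and it requires $T<N/2$. We show that the upload cost
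\[
\min\left\{\frac{N^2}{(N-T)^2},\ \frac{2N-T}{N-T}\right\}
\]
is achievable for every $T<N$ and over every finite field, up to a term that vanishes when the inner dimension is large compared to the smaller outer dimension. This is a strict improvement for every $T\geq1$. The constant is the best possible: a converse for arbitrary, possibly nonlinear, schemes matches it for vector--matrix products. We also find the optimal cost for inner products, which is a lower bound for all shapes of the matrices. We then determine the entire region of upload and download costs achievable for all shapes, and show that $N/(N-2T)$ is optimal when the download is negligible. Finally, we show that communicating servers can achieve the optimal cost $N/(N-T)$ for all $T<N$.
\end{abstract}

\section{Introduction}

Data that are worth combining often belong to different owners, and the machines that process them belong to yet another party. In secure distributed matrix multiplication (SDMM), two sources encode matrices $\A$ and $\B$ and send the resulting shares to $N$ servers, from whose responses a user recovers $\A\B$. No $T$ servers may learn anything about the inputs, and the user may learn nothing except the product. The \textit{upload cost} is the total size of the shares divided by the total size of the inputs.

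Secret sharing alone forces an upload cost of at least $N/(N-T)$. Mital, Ling and G\"und\"uz \cite[Theorem 1]{MLG} achieve $N/(N-2T)$ for $T<N/2$, with a scheme in which each server multiplies its two shares and answers the user directly. The gap between these two expressions grows without bound as $T$ approaches $N/2$. Our goal is to find the right expression for \textit{one-round} schemes, in which the servers exchange no messages and have no common randomness other than what the sources upload. It turns out to be neither of the two.

\subsection{Related Work}

Chang and Tandon \cite{CT} introduced SDMM with the download rate as the performance metric. Jia and Jafar \cite{JJ} studied its dependence on the matrix dimensions, including the regime of a long inner dimension considered here. Kakar et al.\ \cite{Kakar} studied schemes that trade upload for download, and gave the lower bound $N/(N-T)$. The cost $N/(N-2T)$ was obtained again under other conditions on the field in \cite{LMV,Mak}. Makkonen and Hollanti \cite{MH} showed that it is optimal among linear inner-product-partition schemes with MDS masks in which each server returns the product of its shares. Recent work such as \cite{FT,BDT} minimizes the number of servers for the outer-product partition, for a user who owns the data. Such a user can also precompute the product of the random keys, and can then tolerate any $T<N$ \cite{MLG,Cartor}.

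For separate sources, security against the user has been obtained from communication between the servers \cite{NM}, or from randomness that the servers share free of charge \cite{Chen,Zhu}. Without such resources, the problem is one of homomorphic secret sharing with symmetric privacy, whose download rate is studied in \cite{FIKW}. It differs from the private simultaneous messages model \cite{FKN} in that common randomness has to be paid for in the upload.

The closest work is \cite{MLG}. Besides the scheme above, it achieves $N/(N-T)$ in two other settings: when the user owns the data, and when $T<N/2$ and the servers convert their shares interactively. It also uses an exchange between the servers to guarantee security against the user in general. Lemma~\ref{lem:mask} below replaces that exchange at a vanishing cost. Thus $N/(N-2T)$ is the benchmark for one-round schemes, and we know of no earlier improvement on it.

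We borrow several ideas. Our first scheme is built on the own-data scheme of \cite{MLG}, with the roots of unity replaced by general evaluation points as in \cite{Mak}. The second uses the masking identity behind Beaver's multiplication triples \cite{Beaver}. Our scheme for inner products uses the identity of Winograd \cite{Win}, which Malak \cite{Malak} applied to distributed source coding. The first step of our converse is in the spirit of the reduction from homomorphic secret sharing to communication complexity by Boyle et al.\ \cite{BGILT}.

\subsection{Main contributions}

Let $\A$ be $m\times n$ and $\B$ be $n\times p$. Throughout, $0\le T<N$ and $K\triangleq N-T$. Define
\begin{align}
\chi^+\triangleq\min\left\{\frac{N^2}{K^2},\ \frac NK+1\right\},\qquad
\chi^-\triangleq\begin{cases}\dfrac{N^2}{K^2+T^2},&2T\le N,\\[2mm] \dfrac NK,&2T\ge N.\end{cases}
\end{align}
The first three results concern one-round schemes with $n/\min\{m,p\}\to\infty$.
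\begin{itemize}
\item The upload cost $\chi^+$ is achievable for all shapes $(m,p)$ and all $T<N$. It is optimal when $p/m$ or $m/p$ tends to infinity (Theorem~\ref{thm:main}).
\item No shape admits an upload cost below $\chi^-$, and inner products attain it (Theorem~\ref{thm:ip}). Hence the optimal cost always lies in $[\chi^-,\chi^+]$, and both endpoints are sharp.
\item We determine the upload--download region that is achievable for all shapes (Theorem~\ref{thm:region}). For each shape, beating $N/(N-2T)$ requires a download proportional to the size of the inputs.
\item If the servers may communicate, the optimal cost is $N/(N-T)$ for all $T<N$, with no condition on the ratios of the dimensions (Theorem~\ref{thm:comm}).
\end{itemize}

\textbf{Notations:} We write $[b]=\{1,\dots,b\}$, $[a:b]=\{a,\dots,b\}$, $X_\cL=(X_i)_{i\in\cL}$ and $\cL^c=[N]\setminus\cL$. A tuple without a subscript contains all $N$ components. All random variables take finitely many values, and entropies are in $q$-ary units.

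\section{System Model}

We follow \cite{MLG}, with two sources. Source 1 holds $\A\in\F_q^{m\times n}$ and source 2 holds $\B\in\F_q^{n\times p}$. The two matrices are independent and uniform. Every source and every server has its own independent private randomness, and all parties follow the protocol. There are three phases.
\begin{description}
\item[1)] \textbf{Sharing phase:} Source 1 sends $X_i$, and source 2 sends $Y_i$, to server $i\in[N]$. The pairs $(\A,X)$ and $(\B,Y)$ are independent.
\item[2)] \textbf{Computation phase:} Server $i$ computes a response $Z_i$ from $(X_i,Y_i)$ and its private randomness.
\item[3)] \textbf{Reconstruction phase:} The user receives $Z=(Z_1,\dots,Z_N)$ and decodes.
\end{description}
We impose three constraints.

\paragraph{Correctness} $H(\A\B\mid Z)=0$.

\paragraph{Security against colluding servers} $I(\A,\B;X_\cL,Y_\cL)=0$ for all $\cL\subseteq[N]$ with $|\cL|\le T$.

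\paragraph{Security against the user} $I(\A,\B;Z\mid\A\B)=0$.

\medskip
Without the last constraint, the servers could simply forward their shares. The upload and download costs are
\begin{align}
\chi_{UL}\triangleq\frac{\sum_{i}\big(H(X_i)+H(Y_i)\big)}{n(m+p)},\qquad
\delta\triangleq\frac{\sum_iH(Z_i)}{n(m+p)}.
\end{align}
Unlike \cite{MLG}, we normalize the download by the size of the inputs. We also put
\begin{align}
\varepsilon\triangleq\frac{mp}{n(m+p)}\le\frac{\min\{m,p\}}{n}.
\end{align}

\begin{definition}
A \textit{one-round scheme} is a protocol of the above form that satisfies the three constraints. For fixed $q,N,T$, the infimum of $\chi_{UL}$ over all one-round schemes is denoted by $\chi^*(m,n,p)$.
\end{definition}

\section{One-Round SDMM}\label{sec:ach}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c_N$, depending only on $N$, such that for every finite field, every $T<N$ and all $m,n,p$,
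\begin{align}\label{eq:main}
\chi^+-\frac NK\cdot\frac{\min\{m,p\}}{m+p}-\varepsilon\ \le\ \chi^*(m,n,p)\ \le\ \chi^++c_N\frac{\min\{m,p\}}{n}.
\end{align}
In particular, $\chi^*(1,n,n)\to\chi^+$ as $n\to\infty$, so $\chi^+$ cannot be replaced by a smaller constant in the upper bound.
\end{theorem}

We prove the upper bound in this section and the lower bound in Section~\ref{sec:conv}. We begin with an example that shows where the gain comes from.

\textbf{Example:} Let $N=7$, $T=2$ and $n=25\ell$, and suppose that $\F_q$ contains a primitive $7$th root of unity $\omega$. For these parameters, the scheme of \cite[Theorem 1]{MLG} has upload cost $7/3$.

\subsubsection{Sharing phase}
Source 1 cuts $\A$ into five blocks of $5\ell$ columns and draws two uniform blocks $\R_1,\R_2$ of the same size. It sends server $i$ the value at $\omega^i$ of
\[
\A(z)=\A_1+\A_2z+\dots+\A_5z^4+\R_1z^5+\R_2z^6.
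\]
It then treats the key $\R=[\R_1\ \R_2]$ as a second secret. It cuts $\R$ into five blocks of $2\ell$ columns and shares them in the same way, with fresh randomness. Source 2 does the same with the rows of $\B$, a key $\bS$, and $z^{-1}$ in place of $z$.

\subsubsection{Computation phase}
Server $i$ forwards its shares of $\R$ and $\bS$. It also returns $\A(\omega^i)\B(\omega^i)$ plus a mask. The seven masks are supplied by source 1 and sum to zero.

\subsubsection{Reconstruction phase}
The average of the seven masked products is $\A\B+\R\bS$. The user recovers $\R$ and $\bS$, which are independent of the inputs, and subtracts their product. Source 1 uploads $7(5\ell+2\ell)$ columns for $25\ell$ columns of data, and likewise for source 2. Apart from the $7mp$ symbols of the masks, the upload cost is $49/25<7/3$.

\subsection{The general schemes}

Let $r$ be the least positive integer with $q^r\ge6N$. We design the schemes over $\F=\F_{q^r}$ and return to $\F_q$ in Lemma~\ref{lem:mask}. In every scheme, the product is split into terms that individual parties can compute.

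\begin{definition}\label{def:dec}
A \textit{decomposition} of length $n_0$, for inputs $\A\in\F^{m\times n_0}$ and $\B\in\F^{n_0\times p}$, consists of independent randomized encodings $X$ of $\A$ and $Y$ of $\B$, and forwarded data $F_i=F_i(X_i,Y_i)$, such that:
\begin{itemize}
\item[(D1)] for $|\cL|\le T$, the distribution of $(X_\cL,Y_\cL)$ is the same for all values of $(\A,\B)$;
\item[(D2)] the distribution of $F=(F_1,\dots,F_N)$ is the same for all values of $(\A,\B)$;
\item[(D3)] there are functions $\phi,\psi_1,\psi_2,\ell_1,\dots,\ell_N$ with values in $\F^{m\times p}$ such that
\[
\A\B=\phi(F)+\psi_1(\A,X)+\psi_2(\B,Y)+\sum_{i=1}^N\ell_i(X_i,Y_i).
\]
\end{itemize}
Its \textit{rates} $(\chi_0,\delta_0)$ are the numbers of symbols of $\F$ in $(X,Y)$ and in $F$, each divided by $n_0(m+p)$.
\end{definition}

Decompositions can be \textit{concatenated} by running them independently on disjoint parts of the inner dimension. The lengths add, and the rates are averaged with the lengths as weights.

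Fix distinct $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_{2N}\in\F$, and let $\E$ be the $2N\times N$ Cauchy matrix with entries $E_{ki}=1/(\beta_k-\alpha_i)$. Every square submatrix of $\E$ is invertible. For a tuple $\x=(\x_1,\dots,\x_N)$ of matrices of equal size, write $\E_k\x=\sum_iE_{ki}\x_i$ and $\E_\cI\x=(\E_k\x)_{k\in\cI}$. To \textit{draw $\x$ subject to} a system of linear equations means to choose a uniformly random solution.

\begin{lemma}\label{lem:cauchy}
(a) Let $|\cI|\le K$ and $|\cL|\le T$. If $\x$ is drawn subject to $\E_\cI\x=\mathbf s$, then $\x_\cL$ is uniform, for every $\mathbf s$.

(b) For each $M\le N$ there are nonzero $d_1,\dots,d_M\in\F$ such that $\sum_{k=1}^Md_kE_{ki}E_{kj}=0$ for all distinct $i,j\in[M]$.
\end{lemma}

\begin{proof}
(a) The submatrix of $\E$ with rows $\cI$ and columns $\cL^c$ has full row rank. So every value of $\x_\cL$ extends to the same number of solutions.

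(b) Let $a(z)=\prod_{i\le M}(z-\alpha_i)$, $b(z)=\prod_{k\le M}(z-\beta_k)$ and $d_k=a(\beta_k)/b'(\beta_k)$. The polynomial $g(z)=a(z)/((z-\alpha_i)(z-\alpha_j))$ has degree $M-2$, so its coefficient of $z^{M-1}$ is zero. By Lagrange interpolation at $\beta_1,\dots,\beta_M$, this coefficient equals $\sum_kg(\beta_k)/b'(\beta_k)$, which is the stated sum.
\end{proof}

Take $M=N$ and put $w_i=\sum_{k\le N}d_kE_{ki}^2$. Then, for all tuples $\x,\y$ of compatible sizes,
\begin{align}\label{eq:parseval}
\sum_{i=1}^Nw_i\x_i\y_i=\sum_{k=1}^Nd_k(\E_k\x)(\E_k\y).
\end{align}

\textbf{Key forwarding.} Let $n_0=K^2$. Cut $\A$ into $K$ blocks $\A_k$ of $K$ columns, and $\B$ into $K$ blocks $\B_k$ of $K$ rows. The sources draw $\x$ and $\y$ subject to
\begin{align}\label{eq:layer}
\E_k\x=\A_k,\qquad d_k\E_k\y=\B_k,\qquad k\in[K].
\end{align}
For $k\in[K+1:N]$, place the blocks $\E_k\x$ side by side to form $\R\in\F^{m\times TK}$, and stack the blocks $d_k\E_k\y$ to form $\bS\in\F^{TK\times p}$. Cut $\R$ into $K$ blocks of $T$ columns, and $\bS$ into $K$ blocks of $T$ rows. The sources draw $\tilde\x$ and $\tilde\y$ subject to $\E_k\tilde\x=\R_k$ and $\E_k\tilde\y=\bS_k$ for $k\in[K]$. Set
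\[
X_i=(\x_i,\tilde\x_i),\qquad Y_i=(\y_i,\tilde\y_i),\qquad F_i=(\tilde\x_i,\tilde\y_i).
\]
The matrices $\R$ and $\bS$ are functions of $F$. By \eqref{eq:parseval},
\begin{align}\label{eq:keys}
\A\B=-\R\bS+\sum_{i=1}^Nw_i\x_i\y_i,
\end{align}
which is (D3). Each server receives $K+T=N$ columns and $N$ rows, and forwards $T$ of each. The rates are therefore
\begin{align}
P_1\triangleq\left(\frac{N^2}{K^2},\ \frac{NT}{K^2}\right).
\end{align}

\textbf{Cross masking.} Let $n_0=K$. Row reduction of the first $K$ rows of $\E$ gives a $K\times N$ matrix $\boldsymbol\Gamma$ whose first $K$ columns form the identity. The sources draw columns $\x_i\in\F^{m\times1}$ and rows $\y_i\in\F^{1\times p}$ subject to
\begin{align}\label{eq:sys}
\sum_i\Gamma_{ki}\x_i=\A_k,\qquad\sum_i\Gamma_{ki}\y_i=\B_k,\qquad k\in[K],
\end{align}
where $\A_k$ is column $k$ of $\A$ and $\B_k$ is row $k$ of $\B$.

Each source also supplies a mask for the \textit{other} source's matrix. Source 1 draws a uniform $\U\in\F^{K\times p}$, and source 2 draws a uniform $\V\in\F^{m\times K}$. Server $i\le K$ receives row $\U_i$ and column $\V_i$ along with $\x_i,\y_i$, and forwards $F_i=(\x_i+\V_i,\ \y_i+\U_i)$. Server $i>K$ forwards $F_i=(\x_i,\y_i)$. Applying $\boldsymbol\Gamma$ to $F$ gives $\A+\V$ and $\B+\U$, and
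\begin{align}\label{eq:beaver}
\A\B=(\A+\V)(\B+\U)-\A\U-\V\B-\sum_{i=1}^K\V_i\U_i.
\end{align}
This is (D3), since source 1 knows $\A\U$, source 2 knows $\V\B$, and server $i$ knows $\V_i\U_i$. The rates are
\begin{align}
P_2\triangleq\left(\frac NK+1,\ \frac NK\right).
\end{align}

\subsection{Proof of security against colluding servers}

We verify (D1). Fix $\A$, $\B$ and a set $\cL$ with $|\cL|\le T$. In key forwarding, $\x_\cL$ is uniform by Lemma~\ref{lem:cauchy}(a). The same lemma shows that $\tilde\x_\cL$ is uniform conditionally on $\x$. Hence $X_\cL$ is uniform. In cross masking, the first system in \eqref{eq:sys} is equivalent to one of the form $\E_{[K]}\x=\mathbf s$. So $\x_\cL$ is uniform, and $\U$ is independent of it. In both schemes the same holds for source 2, whose randomness is independent of that of source 1.

\subsection{Security against the user}

We next verify (D2), again for fixed $\A$ and $\B$. In key forwarding, the map $\x\mapsto\E_{[N]}\x$ is a bijection, so $\R$ is uniform. Likewise $\bS$ is uniform and independent of $\R$. Since $F$ is generated from $(\R,\bS)$ and fresh randomness, (D2) holds. In cross masking, the shares of the last $T$ servers are uniform by Lemma~\ref{lem:cauchy}(a), and every other forwarded symbol carries its own uniform mask. So $F$ is uniform.

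It remains to deliver the sum in (D3) without revealing its individual terms.

\begin{lemma}\label{lem:mask}
Suppose that there is a decomposition of length $n_0$ with rates $(\chi_0,\delta_0)$, for given $m$ and $p$. Then for every $n$ there is a one-round scheme over $\F_q$ with
\[
\chi_{UL}\le\chi_0\Big(1+\frac{rn_0}{n}\Big)+2N\varepsilon,\qquad
\delta\le\delta_0\Big(1+\frac{rn_0}{n}\Big)+N\varepsilon.
\]
\end{lemma}

\begin{proof}
Append fewer than $rn_0$ zero columns to $\A$, and as many zero rows to $\B$, so that $rn_0$ divides the inner dimension. Take bases $(\xi_j)$ and $(\xi'_j)$ of $\F$ over $\F_q$ that are dual with respect to the trace $\Tr:\F\to\F_q$. Replace each group of $r$ consecutive columns $\mathbf a_j$ of $\A$ by the column $\sum_j\xi_j\mathbf a_j$. Replace each group of $r$ consecutive rows $\mathbf b_j$ of $\B$ by the row $\sum_j\xi_j'\mathbf b_j$. The resulting matrices satisfy $\A\B=\Tr(\hat\A\hat\B)$, with the trace taken entrywise. Apply concatenated copies of the decomposition to $\hat\A$ and $\hat\B$.

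In addition, source 1 draws $\mathbf M_1,\dots,\mathbf M_N\in\F_q^{m\times p}$ subject to $\sum_i\mathbf M_i=\Tr\psi_1$. Source 2 draws $\mathbf M'_1,\dots,\mathbf M'_N$ subject to $\sum_i\mathbf M'_i=\Tr\psi_2$. Server $i$ receives $\mathbf M_i$ and $\mathbf M_i'$, and responds with $F_i$ and
\[
\mathbf W_i=\Tr\ell_i+\mathbf M_i+\mathbf M_i'.
\]
By (D3), $\A\B=\Tr\phi(F)+\sum_i\mathbf W_i$, so the scheme is correct.

Since $T<N$, the additional shares of any $T$ servers are uniform and independent of $(\A,\B,X,Y)$. Together with (D1), this gives security against colluding servers.

Given $(\A,\B,X,Y)$, the tuple $(\mathbf W_i)$ is uniform among the tuples with sum $\A\B-\Tr\phi(F)$. Together with (D2), this shows that the distribution of the responses given $(\A,\B)$ depends only on $\A\B$. This is security against the user.

Finally, one symbol of $\F$ counts as $r$ symbols of $\F_q$. The additional messages contribute $2Nmp$ symbols to the upload and $Nmp$ symbols to the download.
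\end{proof}

Apply Lemma~\ref{lem:mask} to the better of the two decompositions. Since $r$, $n_0$ and $\chi_0$ are bounded in terms of $N$, we obtain the upper bound in Theorem~\ref{thm:main}.

\subsection{Other performance metrics}

In key forwarding, each server computes a product with inner dimension about $n/K$. The user computes $\R\bS$, which has inner dimension about $Tn/K$ and does not depend on the data. In cross masking, the user and both sources compute products of full size, so that scheme reduces the upload but does not offload computation. Both schemes download more than the scheme of \cite{MLG}. Section~\ref{sec:region} shows that this cannot be avoided.

\subsection{Comparison with other schemes}

Since $K^2=N(N-2T)+T^2$, we have $\chi^+<N/(N-2T)$ whenever $0<2T<N$. Key forwarding is the better of our two schemes when $NT\le K^2$, that is, when $T/N\le(3-\sqrt5)/2$. In particular, $\chi^+\le3$ for all $T\le N/2$, whereas $N/(N-2T)$ can be as large as $N$. Table~\ref{tab} gives numerical values.

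\begin{table}[htbp]
\centering
\caption{Limiting upload costs for $N=20$ servers.}
\label{tab}
\begin{tabular}{l|ccccccc}
$T$ & 2 & 4 & 6 & 8 & 9 & 10 & 15\\ \hline
$N/(N-2T)$ \cite{MLG,Mak} & 1.25 & 1.67 & 2.50 & 5.00 & 10.00 & -- & --\\
$\chi^+$ (all shapes) & 1.23 & 1.56 & 2.04 & 2.67 & 2.82 & 3.00 & 5.00\\
$\chi^-$ (inner products) & 1.22 & 1.47 & 1.72 & 1.92 & 1.98 & 2.00 & 4.00\\
$N/(N-T)$ (communicating servers) & 1.11 & 1.25 & 1.43 & 1.67 & 1.82 & 2.00 & 4.00
\end{tabular}
\end{table}

\section{Optimality of the Upload Cost}\label{sec:conv}

Fix an arbitrary one-round scheme. We first show that a server who holds no information about $\A$ must respond in a way that works for every $\A$, and that this exposes $\B$.

\begin{lemma}\label{lem:det}
Let $|\cL|\le T$. Then $\B$ is a function of $(X_\cL,Z_\cL,Y_{\cL^c})$, and $\A$ is a function of $(Y_\cL,Z_\cL,X_{\cL^c})$. In particular, taking $\cL=\emptyset$, $\A$ is a function of $X$ and $\B$ is a function of $Y$.
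\end{lemma}

\begin{proof}
Let $(a,x,b,y,z)$ and $(a',x',b',y',z')$ be outcomes of positive probability with $x_\cL=x'_\cL$, $z_\cL=z'_\cL$ and $y_{\cL^c}=y'_{\cL^c}$. Let $a^*$ be any $m\times n$ matrix. Since $X_\cL$ is independent of $\A$, there is a possible encoding $x^*$ of $a^*$ with $x^*_\cL=x_\cL$.

For $i\notin\cL$, choose a possible response $z_i^*$ to $(x_i^*,y_i)$. For $i\in\cL$, put $z_i^*=z_i$. Then $z^*$ is a possible tuple of responses both to $(x^*,y)$ and to $(x^*,y')$. Correctness gives $a^*b=a^*b'$. As $a^*$ is arbitrary, $b=b'$. The statement about $\A$ is symmetric.
\end{proof}

Define the normalized averages
\begin{align}
\sigma_B=\frac{\sum_iH(Y_i)}{Nn(m+p)},\qquad h_B=\frac{\sum_iH(Y_i\mid X_i,Z_i)}{Nn(m+p)},
\end{align}
and define $\sigma_A,h_A$ by exchanging $X$ and $Y$. Then $\chi_{UL}=N(\sigma_A+\sigma_B)$. Since $X_i$ and $Y_i$ are independent, $\sigma_B-h_B$ is the normalized average of $I(Y_i;Z_i\mid X_i)$. Therefore
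\begin{align}\label{eq:dl}
\delta\ge N(\sigma_B-h_B),\qquad\delta\ge N(\sigma_A-h_A).
\end{align}
Put $\lambda_A=m/(m+p)$, $\lambda_B=p/(m+p)$ and $\tau=\min\{T,K\}$. All our lower bounds for one-round schemes follow from the next lemma.

\begin{lemma}\label{lem:ineq}
Every one-round scheme satisfies
\begin{align}
K\sigma_B-\tau h_B&\ge\lambda_B,\label{eq:I}\\
N\sigma_A-Th_A+Kh_B&\ge1-\varepsilon,\label{eq:II}
\end{align}
as well as the two inequalities obtained by exchanging $A$ and $B$.
\end{lemma}

\begin{proof}
Given $(\A,\B,X,Y)$, the responses are independent, and the distribution of $Z_i$ depends only on $(X_i,Y_i)$. So for any $\cL$ and any function $G$ of $(\A,\B,X,Y)$,
\begin{align}\label{eq:chan}
I(\A,\B,X,Y;Z_\cL\mid X_\cL,G)\le\sum_{i\in\cL}\big(H(Z_i\mid X_i)-H(Z_i\mid X_i,Y_i)\big)=\sum_{i\in\cL}I(Y_i;Z_i\mid X_i).
\end{align}
The same holds with $X$ and $Y$ exchanged.

To prove \eqref{eq:I}, partition $[N]$ into sets $\cL$, $\cL'$, $\mathcal M$ of sizes $\tau$, $T$, $K-\tau$. The pair $(X_\cL,Y_{\cL'})$ is independent of $\B$, because $Y_{\cL'}$ is independent of $\B$ and $X$ is independent of $(\B,Y)$. By Lemma~\ref{lem:det} and \eqref{eq:chan},
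\begin{align*}
np=H(\B\mid X_\cL,Y_{\cL'})&=I(\B;Y_{\mathcal M},Z_\cL\mid X_\cL,Y_{\cL'})\\
&\le H(Y_{\mathcal M})+I(\B;Z_\cL\mid X_\cL,Y_{\cL^c})\\
&\le\sum_{i\in\mathcal M}H(Y_i)+\sum_{i\in\cL}I(Y_i;Z_i\mid X_i).
\end{align*}
Averaging over all such partitions gives $\lambda_B\le(K-\tau)\sigma_B+\tau(\sigma_B-h_B)$, which is \eqref{eq:I}.

To prove \eqref{eq:II}, note that correctness and security against the user give
\[
H(\A,\B\mid Z)=H(\A,\B\mid\A\B)\ge n(m+p)-mp.
\]
Let $|\cL|=T$ and $G=(X_{\cL^c},Y_{\cL^c})$. By the chain rule,
\begin{align}\label{eq:chain}
H(\A,\B\mid Z)\le\sum_{i\notin\cL}H(X_i)+\sum_{i\notin\cL}H(Y_i\mid X_i,Z_i)+H(\A,\B\mid Z_\cL,G).
\end{align}
By Lemma~\ref{lem:det}, the pair $(\A,\B)$ is a function of $(X_\cL,Z_\cL,G)$, and it is also a function of $(Y_\cL,Z_\cL,G)$. Hence
\begin{align*}
H(\A,\B\mid Z_\cL,G)\le I(X_\cL;Y_\cL\mid Z_\cL,G)&\le I(X_\cL;Y_\cL,Z_\cL\mid G)\\
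&\overset{a}{=}I(X_\cL;Z_\cL\mid Y_\cL,G)\overset{b}{\le}\sum_{i\in\cL}I(X_i;Z_i\mid Y_i).
\end{align*}
Here $(a)$ holds because the independence of $X$ and $Y$ gives $I(X_\cL;Y_\cL\mid G)=0$, and $(b)$ is \eqref{eq:chan} with $X$ and $Y$ exchanged. Substituting into \eqref{eq:chain} and averaging over $\cL$ gives
\[
1-\varepsilon\le K\sigma_A+Kh_B+T(\sigma_A-h_A),
\]
which is \eqref{eq:II}. The other two inequalities follow by symmetry.
\end{proof}

The two inequalities pull in opposite directions. By \eqref{eq:I}, a server can withhold part of its share of $\B$ only if the shares of $\B$ are larger than the minimum. By \eqref{eq:II}, if little is withheld, then source 1 has to upload enough randomness to hide $\B$ from the user.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By symmetry we may assume $m\le p$. Let $\theta=\min\{1,NT/K^2\}$, so that $\chi^+=N/K+\theta$. Whether $\tau=T$ or $\tau=K$, we have $N\tau/K\ge\theta K$. Using \eqref{eq:I}, \eqref{eq:II} and $h_A,h_B\ge0$,
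\begin{align*}
\chi_{UL}\ge N\sigma_B+\theta N\sigma_A&\ge\frac NK(\lambda_B+\tau h_B)+\theta(1-\varepsilon-Kh_B)\\
&\ge\frac NK\lambda_B+\theta(1-\varepsilon)\ \ge\ \chi^+-\frac NK\lambda_A-\varepsilon.\qedhere
\end{align*}
\end{proof}

\section{Secure Distributed Inner Products}\label{sec:ip}

We now find the smallest upload cost that any shape allows.

\begin{theorem}\label{thm:ip}
For every finite field, every $T<N$ and all $m,n,p$, we have $\chi^*(m,n,p)\ge(1-\varepsilon)\chi^-$. Moreover, $\chi^*(1,n,1)\to\chi^-$ as $n\to\infty$.
\end{theorem}

If $0<2T<N$, then $\chi^->N/K$. In this range, one-round schemes cannot approach the cost $N/(N-T)$ for any shape as $\varepsilon\to0$.

\subsection{Lower bound}

Let $\sigma=\sigma_A+\sigma_B$ and $h=h_A+h_B$. Adding each inequality of Lemma~\ref{lem:ineq} to its mirror image gives
\[
K\sigma-\tau h\ge1,\qquad N\sigma+(K-T)h\ge2(1-\varepsilon).
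\]
The first inequality gives $\chi_{UL}=N\sigma\ge N/K$, which settles the case $2T\ge N$. If $2T\le N$, then $\tau=T$. Adding $K-T$ times the first inequality to $T$ times the second eliminates $h$ and leaves
\[
(K^2+T^2)\sigma\ge N-2T\varepsilon\ge N(1-\varepsilon),
\]
as required.

\subsection{Sharing and computation phases}

By Lemma~\ref{lem:mask}, it suffices to construct a decomposition with $m=p=1$ and $\chi_0=\chi^-$. The idea is that the shares of one source can themselves mask the shares of the other.

The case $T=0$ is covered by Theorem~\ref{thm:main}, so let $T\ge1$. We may assume that $N$ is even. Otherwise we use the construction for $(2N,2T)$ and let each server play two roles. This leaves $\chi^-$ unchanged, and $\F$ has enough elements for it. Put
\[
\nu=\min\{N/2,K\},\qquad\cI_1=[\nu],\qquad\cI_2=[\nu+1:2\nu],\qquad\cJ=[2\nu+1:\nu+K].
\]
Take the $d_k$ from Lemma~\ref{lem:cauchy}(b) with $M=2\nu$. All blocks below are vectors, and $\cdot$ is the dot product.

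Split $\A$ into three parts $\A^0,\A^1,\A^2$. The part $\A^0$ has $K$ blocks of length $2(K-\nu)$. For $t=1,2$, the part $\A^t$ has blocks $\A^t_k$ of length $T$, indexed by $k\in\cI_t$. Split $\B$ in the same way.

If $2T\ge N$, then $\A^0$, $\B^0$ and $\cJ$ are empty. Otherwise $M=N$, and the sources share $\A^0$ and $\B^0$ as in \eqref{eq:layer}. This gives tuples $\x^0,\y^0$ and independent uniform keys $\R,\bS$ of length $2T(K-\nu)$, with
\begin{align}\label{eq:zero}
\A^0\cdot\B^0=-\R\cdot\bS+\sum_iw_i\,\x^0_i\cdot\y^0_i.
\end{align}
Cut $\R$ into halves $\R^1,\R^2$, each consisting of $|\cJ|=K-\nu$ blocks of length $T$, and cut $\bS$ in the same way. The sources draw four more tuples, subject to
\begin{align*}
\E_k\x^1&=\A^1_k\quad(k\in\cI_1),&\E_\cJ\x^1&=\R^1,\\
\E_k\x^2&=\A^2_k\quad(k\in\cI_2),&\E_\cJ\x^2&=\R^2,\\
d_k\E_k\y^1&=\B^1_k\quad(k\in\cI_1),&\E_\cJ\y^1&=\bS^2,\\
-d_k\E_k\y^2&=\B^2_k\quad(k\in\cI_2),&\E_\cJ\y^2&=\bS^1.
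\end{align*}
Server $i$ receives $X_i=(\x_i^0,\x_i^1,\x_i^2)$ and $Y_i=(\y_i^0,\y_i^1,\y_i^2)$. Define
\[
\mathbf f_i=\x^1_i+\y^2_i,\qquad\mathbf g_i=\x^2_i+\y^1_i.
\]
Server $i\le2\nu$ forwards $(\mathbf f_i,\mathbf g_i)$. Server $i>2\nu$ forwards $(\x_i^1,\x_i^2,\y_i^1,\y_i^2)$. Thus $F$ determines $\mathbf f_i$ and $\mathbf g_i$ for every $i$.

If $2T\le N$, then $n_0=K(K-T)+NT=K^2+T^2$, and each $X_i$ and $Y_i$ has length $N$. If $2T\ge N$, then $n_0=2KT$, and each has length $2T$. In both cases $\chi_0=\chi^-$.

\subsection{Reconstruction phase}

We verify (D3). Write $u\equiv v$ if $u-v$ has the form of the right-hand side of (D3). Expand the products $\mathbf f_i\cdot\mathbf g_j$, $\mathbf f_i\cdot\mathbf f_j$ and $\mathbf g_i\cdot\mathbf g_j$, and discard the terms known to a single source. For all $i,j$ we get
\begin{align}\label{eq:win}
\x^1_i\cdot\y^1_j+\x^2_j\cdot\y^2_i\equiv0,\qquad
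\x^1_i\cdot\y^2_j+\x^1_j\cdot\y^2_i\equiv0,\qquad
\x^2_i\cdot\y^1_j+\x^2_j\cdot\y^1_i\equiv0.
\end{align}
Also $\x_i^s\cdot\y_i^t\equiv0$, since server $i$ knows this product.

The coefficients $\Lambda_{ij}=\sum_{k\in\cJ}E_{ki}E_{kj}$ are symmetric in $i$ and $j$. Pairing the terms $(i,j)$ and $(j,i)$ for $i\ne j$, the last two relations in \eqref{eq:win} give
\[
\R\cdot\bS=\sum_{i,j}\Lambda_{ij}\big(\x^1_i\cdot\y^2_j+\x^2_i\cdot\y^1_j\big)\equiv0.
\]
Hence $\A^0\cdot\B^0\equiv0$ by \eqref{eq:zero}.

The coefficients $Q^t_{ij}=\sum_{k\in\cI_t}d_kE_{ki}E_{kj}$ are also symmetric. The first relation in \eqref{eq:win} gives
\[
\A^1\cdot\B^1+\A^2\cdot\B^2=\sum_{i,j}\big(Q^1_{ij}\,\x^1_i\cdot\y^1_j-Q^2_{ij}\,\x^2_i\cdot\y^2_j\big)\equiv\sum_{i,j}(Q^1_{ij}+Q^2_{ij})\,\x^1_i\cdot\y^1_j.
\]
Every term of the last sum is $\equiv0$:
\begin{itemize}
\item If $i=j$, the term is known to server $i$.
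\item If $i\ne j$ and $i,j\le2\nu$, its coefficient vanishes by Lemma~\ref{lem:cauchy}(b).
\item If $i>2\nu$, then $\x_i^1$ is forwarded, and $\x^1_i\cdot\y^1_j=\x_i^1\cdot\mathbf g_j-\x_i^1\cdot\x_j^2\equiv0$.
\item If $j>2\nu$, then $\y_j^1$ is forwarded, and $\x^1_i\cdot\y^1_j=\mathbf f_i\cdot\y_j^1-\y_i^2\cdot\y_j^1\equiv0$.
\end{itemize}
Thus $\A\cdot\B\equiv0$, which is (D3).

\subsection{Proof of security}

Fix $\A$ and $\B$. Each of the tuples above is drawn subject to $K$ equations. By Lemma~\ref{lem:cauchy}(a), $\x^0_\cL$ is uniform for $|\cL|\le T$, and so is $(\x^1_\cL,\x^2_\cL)$ conditionally on $\x^0$. The same holds for source 2. This proves (D1).

For (D2), recall that $\R^1,\R^2,\bS^1,\bS^2$ are independent and uniform, and that the rows of $\E$ indexed by $\cI_t\cup\cJ$ are linearly independent. So $\x^1,\x^2,\y^1,\y^2$ are independent, and each is uniform among the solutions of its equations indexed by $\cI_1$ or $\cI_2$ alone. Since $N-2\nu\le T$, their components with index $i>2\nu$ are uniform by Lemma~\ref{lem:cauchy}(a). Condition on these components.

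Let $\mathcal C_t$ be the space of tuples of $2\nu$ blocks annihilated by the submatrix of $\E$ with rows $\cI_t$ and columns $[2\nu]$. Then $\x^t_{[2\nu]}$ and $\y^t_{[2\nu]}$ are uniform on cosets of $\mathcal C_t$. The submatrix of $\E$ with rows and columns $[2\nu]$ is invertible, so $\mathcal C_1\oplus\mathcal C_2$ is the whole space. Therefore $\mathbf f_{[2\nu]}$ and $\mathbf g_{[2\nu]}$ are uniform and independent. Hence $F$ is uniform, which proves (D2) and completes the proof of Theorem~\ref{thm:ip}.

\section{The Upload--Download Trade-off}\label{sec:region}

Call a pair $(\chi,\Delta)$ \textit{achievable for all shapes} if the following holds for every $\eta>0$: whenever $n/\min\{m,p\}$ is large enough, some one-round scheme has $\chi_{UL}\le\chi+\eta$ and $\delta\le\Delta+\eta$. Recall the points $P_1$ and $P_2$ from Section~\ref{sec:ach}. For $2T<N$, let $P_0\triangleq(N/(N-2T),\,0)$.

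\begin{theorem}\label{thm:region}
Fix any finite field and any $T<N$.

(a) A pair is achievable for all shapes if and only if it is coordinatewise at least some convex combination of $P_0,P_1,P_2$. Here $P_0$ is omitted if $2T\ge N$.

(b) For all $m,n,p$, every one-round scheme satisfies $(N-2T)\chi_{UL}+2T\delta\ge N$ if $2T<N$, and $\delta\ge N/(2K)$ if $2T\ge N$.
\end{theorem}

If each server returns only $mp$ symbols, as in \cite{MLG}, then $\delta\le N\varepsilon$. By part (b), the cost $N/(N-2T)$ and the condition $2T<N$ are then both optimal as $\varepsilon\to0$. This needs neither the linearity nor the MDS assumption of \cite{MH}.

\begin{proof}
We first show achievability in (a). The point $P_0$ comes from the scheme of \cite{MLG}, which takes the following form over $\F$. Let $n_0=N-2T$. Draw $\x$ and $\y$ subject to $\E_k\x=\A_k$ and $d_k\E_k\y=\B_k$ for $k\in[n_0]$, together with $\E_{[n_0+1:K]}\x=\mathbf0$ and $\E_{[K+1:N]}\y=\mathbf0$. Nothing is forwarded. Each tuple is drawn subject to $K$ equations, so (D1) holds, and \eqref{eq:parseval} gives $\A\B=\sum_iw_i\x_i\y_i$. This is a decomposition with rates $P_0$. Concatenation gives all rational convex combinations of $P_0,P_1,P_2$, and Lemma~\ref{lem:mask} turns them into schemes.

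For the converse statements, put $e_B=\sigma_B-h_B$, so that $\delta\ge Ne_B$ by \eqref{eq:dl}. Inequality \eqref{eq:I} reads
\begin{align}\label{eq:I2}
(N-2T)\sigma_B+Te_B\ge\lambda_B\quad\text{if }2T<N,\qquad Ke_B\ge\lambda_B\quad\text{if }2T\ge N.
\end{align}
Adding \eqref{eq:I2} to its mirror image and using \eqref{eq:dl} proves (b).

If $2T<N$, then \eqref{eq:II} gives $\chi_{UL}\ge N\sigma_B+1-\varepsilon-Kh_B=1-\varepsilon+T\sigma_B+Ke_B$. Multiplying by $N-2T$ and eliminating $\sigma_B$ with \eqref{eq:I2}, we obtain
\begin{align}\label{eq:II2}
(N-2T)\chi_{UL}+(NT-K^2)e_B\ge(N-2T)(1-\varepsilon)+T\lambda_B.
\end{align}

Now let $(\chi,\Delta)$ be achievable for all shapes. Take $m=1$ and $n=p\to\infty$, so that $\lambda_B\to1$ and $\varepsilon\to0$. Theorem~\ref{thm:main} gives $\chi\ge\chi^+$. If $T=0$, the pair is therefore at least $P_0$. If $2T\ge N$, then \eqref{eq:I2} also gives $\Delta\ge N/K$, so the pair is at least $P_2$.

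Finally let $0<2T<N$. From \eqref{eq:I2} and \eqref{eq:II2},
\begin{align}
(N-2T)\chi+T\Delta&\ge N,\label{eq:l1}\\
(N-2T)\chi+\frac{NT-K^2}{N}\Delta&\ge K\qquad\text{if }NT>K^2.\label{eq:l2}
\end{align}
Equality holds in \eqref{eq:l1} at $P_0$ and $P_1$. So if $\Delta\le NT/K^2$, the pair is at least a point of the segment $P_0P_1$. Suppose that $\Delta>NT/K^2$. If $NT\le K^2$, then $\chi\ge\chi^+$ shows that the pair is at least $P_1$. If $NT>K^2$, then equality holds in \eqref{eq:l2} at $P_1$ and $P_2$. So the pair is at least a point of the segment $P_1P_2$ when $\Delta\le N/K$. When $\Delta>N/K$, it is at least $P_2$, again because $\chi\ge\chi^+$.
\end{proof}

\section{Special Case: Communicating Servers}

The general model of \cite{MLG} lets the servers exchange messages, which are then included in the view of the colluding servers. In that model the cost $N/(N-T)$ is attained in \cite{MLG} for $2T<N$. The identity \eqref{eq:beaver} removes this restriction.

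\begin{theorem}\label{thm:comm}
Suppose that the servers may communicate. For every $T<N$, all $m,p$ and every $n$ divisible by $rK$, the optimal upload cost is $N/(N-T)$. It is attained with messages between the servers that are independent of the inputs and of the shares.
\end{theorem}

\begin{proof}
Pass to $\F$ as in Lemma~\ref{lem:mask}, and consider each group of $K$ columns and $K$ rows separately. The sources send only the shares \eqref{eq:sys}, at cost $N/K$. Server 1 draws the masks $\U$ and $\V$ and sends them to all servers. The forwarded data are the same as in cross masking. Now
\[
\A\U+\V\B=\sum_{i=1}^N\sum_{k=1}^K\Gamma_{ki}\big(\x_i\U_k+\V_k\y_i\big)
\]
is a sum of terms known to individual servers. So \eqref{eq:beaver} has the form (D3) with $\psi_1=\psi_2=0$. Server 1 also draws and distributes masks $\mathbf M_i$ with sum zero, and we take $\mathbf M'_i=\mathbf0$. Correctness and security against the user follow as in Lemma~\ref{lem:mask}. The messages of server 1 are independent of the inputs and of the shares, so security against colluding servers is preserved.

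The lower bound is that of \cite{Kakar}, and we recall the argument. If two values of $\B$ were consistent with the same $Y$, the user could not distinguish their products with any $\A$. So $\B$ is a function of $Y$, and $np=H(\B\mid Y_\cL)\le\sum_{i\notin\cL}H(Y_i)$ for $|\cL|=T$. Averaging over $\cL$, and doing the same for $\A$, gives $\chi_{UL}\ge N/K$.
\end{proof}

\section{Conclusion and Discussion}

We have lowered the upload cost of one-round SDMM from $N/(N-2T)$ to $\chi^+$, and extended it to every $T<N$ and every finite field. No smaller constant holds for all shapes, even for nonlinear schemes. We have also found the exact cost for inner products, and the exact trade-off with the download that holds for all shapes.

Two questions remain open. First, for fixed $(m,p)\neq(1,1)$ we have not determined the limiting cost as $n\to\infty$. It lies between $\chi^-$ and $\chi^+$, and it is within $O(1/p)$ of $\chi^+$ for fixed $m,N,T$ and large $p$. The ratio $\chi^+/\chi^-$ is at most $1+T^2/K^2$ when $2T\le N$, and equals $1+K/N$ when $2T\ge N$. The scheme of Section~\ref{sec:ip} uses the symmetry of the dot product and does not extend directly to matrices. Second, our one-round bounds are sharp only when $n$ is large compared to $\min\{m,p\}$. For square matrices the masks of Lemma~\ref{lem:mask} are no longer negligible, and the optimal one-round cost with perfect security against the user is unknown.

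\begin{thebibliography}{99}

\bibitem{MLG} N.~Mital, C.~Ling, and D.~G\"und\"uz, ``Secure distributed matrix computation with discrete Fourier transform,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022. arXiv:2007.03972.

\bibitem{CT} W.-T. Chang and R.~Tandon, ``On the capacity of secure distributed matrix multiplication,'' arXiv:1806.00469, 2018.

\bibitem{JJ} Z.~Jia and S.~A. Jafar, ``On the capacity of secure distributed batch matrix multiplication,'' arXiv:1908.06957, 2019.

\bibitem{Kakar} J.~Kakar, A.~Khristoforov, S.~Ebadifar, and A.~Sezgin, ``Uplink-downlink tradeoff in secure distributed matrix multiplication,'' arXiv:1910.13849, 2019.

\bibitem{LMV} H.~H. L\'opez, G.~L. Matthews, and D.~Valvo, ``Secure MatDot codes: A secure, distributed matrix multiplication scheme,'' in \emph{IEEE Inf. Theory Workshop}, 2022.

\bibitem{Mak} O.~Makkonen, ``Flexible field sizes in secure distributed matrix multiplication via efficient interference cancellation,'' arXiv:2404.15080, 2024.

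\bibitem{MH} O.~Makkonen and C.~Hollanti, ``General framework for linear secure distributed matrix multiplication with Byzantine servers,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{FT} R.~G.~L. D'Oliveira, G.~Gaggero, A.~Jaramillo Gil, H.~H. L\'opez, C.~Mart\'inez-Reyes, and D.~Vaghasiya, ``Function tables for secure distributed matrix multiplication,'' arXiv:2609.08154, 2026.

\bibitem{BDT} J.~Byrne, R.~G.~L. D'Oliveira, and M.~Tait, ``Improved degree tables for secure distributed matrix multiplication,'' arXiv:2609.06789, 2026.

\bibitem{Cartor} R.~Cartor \emph{et al.}, ``Secure distributed matrix multiplication with precomputation,'' arXiv:2405.06121, 2024.

\bibitem{NM} H.~A. Nodehi and M.~A. Maddah-Ali, ``Limited-sharing multi-party computation for massive matrix operations,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2018, pp. 1231--1235.

\bibitem{Chen} Z.~Chen, Z.~Jia, Z.~Wang, and S.~A. Jafar, ``GCSA codes with noise alignment for secure coded multi-party batch matrix multiplication,'' arXiv:2002.07750, 2020.

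\bibitem{Zhu} J.~Zhu, Q.~Yan, and X.~Tang, ``Improved constructions for secure multi-party batch matrix multiplication,'' arXiv:2103.09592, 2021.

\bibitem{FIKW} I.~Fosli, Y.~Ishai, V.~I. Kolobov, and M.~Wootters, ``On the download rate of homomorphic secret sharing,'' arXiv:2111.10126, 2021.

\bibitem{FKN} U.~Feige, J.~Kilian, and M.~Naor, ``A minimal model for secure computation,'' in \emph{ACM Symp. Theory of Computing}, 1994.

\bibitem{Beaver} D.~Beaver, ``Efficient multiparty protocols using circuit randomization,'' in \emph{CRYPTO}, 1991.

\bibitem{Win} S.~Winograd, ``A new algorithm for inner product,'' \emph{IEEE Trans. Computers}, vol.~C-17, 1968.

\bibitem{Malak} D.~Malak, ``Structured codes for distributed matrix multiplication,'' arXiv:2501.00371.

\bibitem{BGILT} E.~Boyle, N.~Gilboa, Y.~Ishai, H.~Lin, and S.~Tessaro, ``Foundations of homomorphic secret sharing,'' in \emph{Innovations in Theoretical Computer Science}, 2018, pp. 21:1--21:21.

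\end{thebibliography}

\end{document}
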